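\documentclass[journal,11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,cite}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{exa}{Example}[section]
\newtheorem{rem}{Remark}

\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vp}{{\bf p}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\RR}{\mathbb R}
\newcommand{\bbracket}[1]{\left\llbracket{#1}\right\rrbracket}
\newcommand{\ceiling}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
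\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Almost All Sequences Are Determined by\\ Their Subsequences of Logarithmic Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of reconstructing a $q$-ary word of length $n$ from its $k$-deck, the multiset of its subsequences of length $k$. It is known that $k=O(\sqrt n)$ suffices for every word, and to our knowledge no bound of smaller order was known for a random word. We show that $k=(2+o(1))\log_q n$ suffices for almost every word. This is optimal up to a factor of two, and so settles the order of growth in the average case. For $k=(2+\epsilon)\log_q n$, we give a polynomial-time decoder. We also prove that every word without a repeated substring of length $\ell$ is determined by its $k$-deck for some $k=O(\ell\log^2n)$. The proofs rest on flow conservation equations for subsequence counts and on the ranks of the profile vectors of prefixes.
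\end{abstract}

\section{Introduction}

The {\em $k$-deck} of a word of length $n$ is the multiset of its $\binom nk$ subsequences of length $k$. Kalashnik~\cite{Kalashnik} asked in 1973 how large $k$ must be for the deck to determine the word. The deck is exactly what can be learned from unlimited uses of a deletion channel that retains $k$ randomly chosen symbols. For this reason, the question also arises in trace reconstruction and in DNA storage~\cite{Gabrys,Chrisnata}.

Manvel {\em et al.}~\cite{Manvel} gave early bounds for the problem. Scott~\cite{Scott} proved that $k=O(\sqrt{n\log n})$ suffices for all words. Krasikov and Roditty~\cite{KR} obtained $k=O(\sqrt n)$, and the constant was later improved in~\cite{FK}. In the other direction, Dud\'ik and Schulman~\cite{DS} constructed words that require $k=\exp(\Omega(\sqrt{\log n}))$. Their words are highly structured, which leaves the question of how large $k$ must be for a {\em typical} word. This is the relevant question for coding, since it asks when almost all $q^n$ words have distinct decks. Chrisnata {\em et al.}~\cite{Chrisnata} studied the number of distinct decks for fixed $k$. For typical words, we are not aware of any earlier upper bound of smaller order than $\sqrt n$.

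The paper makes three contributions. First, we {\em settle the order of growth in the average case}: almost every word is distinguished from all other words by its $k$-deck when $k=(2+o(1))\log_qn$, and almost none is when $k\le(1-\epsilon)\log_qn$. A logarithmic upper bound also holds for an arbitrary word after a small random perturbation. Second, we give a {\em deterministic criterion}: if each substring of length $\ell$ occurs at most $\mu$ times, then $k=O(\mu\ell\log^2n)$ suffices. Third, we describe a {\em polynomial-time decoder} for almost all words. We do not improve the worst-case bound, and we do not determine the constant between one and two.

Closely related is the work of Kiah, Puleo and Milenkovic~\cite{KPM} on reconstruction from {\em substrings}. They regard the vector of substring counts of a word, its profile vector, as a flow along a walk in a de Bruijn graph. Flow conservation turns the problem into linear algebra, in which the number of arcs minus the number of nodes is the governing parameter. Our argument for subsequences has a similar feature. Our walk passes through the profile vectors of the prefixes of the word, and the conservation equations show that the deck contains the sums of certain functions along the walk. In Section~\ref{sec:gram}, the numbers of nodes and arcs have analogues in the dimensions of two spaces of such functions. The Ehrhart theory of~\cite{KPM} is not needed. The upper bounds of~\cite{Scott,KR,FK} use only $k$ statistics of the deck, namely the power sums of the positions of a symbol, whereas our argument uses exponentially many.

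\section{Subsequence Profiles and Flow Conservation}\label{sec:profile}

Let $q\ge2$ and $\bbracket q=\{0,1,\ldots,q-1\}$. For a word $\vx=x_1\cdots x_n$ over $\bbracket q$, write $\vx_{\le s}=x_1\cdots x_s$ and $\vx_{>s}=x_{s+1}\cdots x_n$. The {\em positions} of $\vx$ are the integers $0,1,\ldots,n-1$, and they index its proper prefixes. An {\em $\ell$-gram} is a substring, that is, a block of consecutive symbols, of length $\ell$.

Let $\binom{\vx}{\vu}$ denote the number of occurrences of $\vu$ as a subsequence of $\vx$. It equals one when $\vu$ is empty. We write $\vx\sim_k\vy$ if $\binom{\vx}{\vu}=\binom{\vy}{\vu}$ whenever $|\vu|\le k$. For $k\ge1$, this forces $|\vx|=|\vy|$. For $|\vu|\le k\le n$, double counting gives
\begin{equation}\label{eq:shorter}
\sum_{|\vv|=k}\binom{\vx}{\vv}\binom{\vv}{\vu}=\binom{n-|\vu|}{k-|\vu|}\binom{\vx}{\vu}.
\end{equation}
Hence, two words of length $n\ge k$ have the same $k$-deck if and only if $\vx\sim_k\vy$. We say that $\vx$ is {\em $k$-determined} if $\vx\sim_k\vy$ implies $\vy=\vx$.

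Let $\R_k$ be the real algebra with basis $\{X_{\vu}:|\vu|\le k\}$, where $X_{\vu}X_{\vv}=X_{\vu\vv}$ if $|\vu\vv|\le k$, and $X_{\vu}X_{\vv}=0$ otherwise. The {\em subsequence profile} of $\vx$ is
\begin{equation}\label{eq:profile}
\vp_k(\vx)\triangleq\sum_{|\vu|\le k}\binom{\vx}{\vu}X_{\vu}=(1+X_{x_1})(1+X_{x_2})\cdots(1+X_{x_n}).
\end{equation}
Let $\F_k$ be the space of functions on words spanned by $f_{\vu}\triangleq\binom{\cdot}{\vu}$, $|\vu|\le k$. Equivalently, $\F_k$ consists of the linear functionals of $\vp_k$. The length function $\len=\sum_{a\in\bbracket q}f_a$ belongs to $\F_1$. The following properties are classical (see~\cite[Ch.~6]{Lothaire}).

\begin{lem}\label{lem:basic}\hfill
\begin{enumerate}[(i)]
\item We have $\vp_k(\vx\vy)=\vp_k(\vx)\vp_k(\vy)$, and every profile is invertible. In particular, if $\vx\vx'\sim_k\vy\vy'$, then $\vx\sim_k\vy$ if and only if $\vx'\sim_k\vy'$.
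\item The profiles $\vp_k(\vu)$ with $|\vu|\le k$ form a basis of $\R_k$.
\item If $f\in\F_i$ and $g\in\F_j$, then $fg\in\F_{i+j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:profile}, as each $X_a$ is nilpotent. For (ii), note that $\vp_k(\vu)$ equals $X_{\vu}$ plus a combination of basis elements indexed by shorter words. For (iii), classify the pairs formed by an occurrence of $\vu$ and an occurrence of $\vv$ according to the union of their index sets. This gives
\begin{equation}\label{eq:product}
f_{\vu}f_{\vv}=\sum_{|\vz|\le|\vu|+|\vv|}c(\vu,\vv;\vz)f_{\vz},
\end{equation}
where $c(\vu,\vv;\vz)$ counts the pairs of occurrences of $\vu$ and $\vv$ in $\vz$ that together cover all of $\vz$.
\end{proof}

A word $\vx$ of length $n$ traces a walk through the nodes $\vp_k(\vx_{\le s})$, in which an arc labelled $a$ multiplies by $1+X_a$. The coordinate $\vu a$ changes only along arcs labelled $a$, and there it increases by the coordinate $\vu$. We obtain the {\em flow conservation equations}
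\begin{equation}\label{eq:flow}
\binom{\vx}{\vu a}=\sum_{0\le s<n:\ x_{s+1}=a}\binom{\vx_{\le s}}{\vu}.
\end{equation}
For a function $f$ on words, define
\[\Lambda_{\vx}(f)\triangleq\sum_{s=0}^{n-1}f(\vx_{\le s}).\]
Summing \eqref{eq:flow} over $a$ yields
\begin{equation}\label{eq:sum}
\Lambda_{\vx}(f_{\vu})=\sum_{a\in\bbracket q}\binom{\vx}{\vu a}.
\end{equation}
Therefore, $\vx\sim_k\vy$ implies that $\Lambda_{\vx}$ and $\Lambda_{\vy}$ agree on $\F_{k-1}$.

\subsection{Isolated Positions}

A function $f$ {\em isolates} the position $t$ of $\vx$ if $f(\vx_{\le t})\ne0$ and $f(\vx_{\le s})=0$ for all other positions $s$. We call $t$ {\em $K$-isolated} if it is isolated by some $f\in\F_K$. This property depends on $\vx$ alone. The next proposition shows that it nevertheless constrains every word with the same deck.

\begin{prop}\label{prop:split}
Let $t$ be a $K$-isolated position of $\vx$. If $\vx\sim_k\vy$, where $k\ge2K+w+1$ and $w\ge2$, then $\vx_{\le t}\sim_w\vy_{\le t}$ and $\vx_{>t}\sim_w\vy_{>t}$.
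\end{prop}

\begin{proof}
Let $f\in\F_K$ isolate $t$. The function $g=f^2(\len-t)^2$ belongs to $\F_{k-1}$, and so $\Lambda_{\vy}(g)=\Lambda_{\vx}(g)=0$. Since $g$ is nonnegative, $f(\vy_{\le s})=0$ for all positions $s\ne t$. For $|\vu|\le w$, the equality $\Lambda_{\vx}(f^2f_{\vu})=\Lambda_{\vy}(f^2f_{\vu})$ now reads
\[f(\vx_{\le t})^2\binom{\vx_{\le t}}{\vu}=f(\vy_{\le t})^2\binom{\vy_{\le t}}{\vu}.\]
Taking $\vu$ empty shows that $f(\vy_{\le t})^2=f(\vx_{\le t})^2\ne0$. Hence, $\vx_{\le t}\sim_w\vy_{\le t}$. The claim for the suffixes follows from Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{exa}
The words $0110$ and $1001$ have the same $2$-deck, $\{00,01,01,10,10,11\}$. The function $f_{11}$ isolates position $3$ of $0110$, and vanishes on all proper prefixes of $1001$. By \eqref{eq:sum}, the two words have different $3$-decks.
\end{exa}

It remains to find isolated positions. Section~\ref{sec:main} states the result for random words and its consequences, and Section~\ref{sec:rank} contains the proof. Section~\ref{sec:gram} isolates positions under a hypothesis on $\ell$-grams, and Section~\ref{sec:decoding} describes the decoder.

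\begin{rem}
Locating the support of a measure through polynomials whose squares have zero integral is standard in truncated moment problems~\cite{CF}. The profile \eqref{eq:profile} is a discrete analogue of the signature of a path. Recovery of paths with real parameters from their signatures is studied in~\cite{PSS}.
\end{rem}

\section{Reconstruction of Random Words and Enumeration of Decks}\label{sec:main}

Let $1<Q\le q$. A random word $\vx$ is {\em $Q$-unpredictable} if
\[\Pr(x_{s+1}=a\mid\vx_{\le s})\le1/Q\]
for all positions $s$, all symbols $a$ and all possible values of $\vx_{\le s}$. A uniformly random word is $q$-unpredictable. For another example, take any fixed word and replace each symbol, independently with probability $\sigma>0$, by a uniformly random symbol. The result is $Q$-unpredictable with $1/Q=1-\sigma+\sigma/q$. Note that the substring of a $Q$-unpredictable word at any fixed location is also $Q$-unpredictable.

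The following is our main theorem. It is proved in Section~\ref{sec:rank}.

\begin{thm}\label{thm:main}
Fix $Q>1$ and $c\ge1$. There is a constant $C$ such that, for all sufficiently large $n$, a $Q$-unpredictable word of length $n$ is $k$-determined with probability at least $1-n^{-c}$, provided that
\[k\ge2\log_Qn+C(\log n)^{2/3}.\]
\end{thm}

No assumption is made on the competing word: with the stated probability, the deck of $\vx$ differs from the decks of all $q^n-1$ other words. A counting argument shows that the logarithmic order cannot be improved. Let $D_k(n;q)$ be the number of distinct $k$-decks of words in $\bbracket q^n$.

\begin{prop}\label{prop:lower}
If $n>q$ and $1\le k\le\log_qn-2\log_q\log_qn-2$, then $D_k(n;q)\le q^{n/2}$. In particular, at most $q^{n/2}$ words of length $n$ are $k$-determined.
\end{prop}

\begin{proof}
A deck is a list of $q^k$ integers between $0$ and $n^k$. Hence, $\log_qD_k(n;q)\le2kq^k\log_qn\le2n/q^2\le n/2$.
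\end{proof}

\begin{cor}\label{cor:threshold}
Fix $q$, and let $\kappa(n)$ be the least $k$ for which at least half of the words in $\bbracket q^n$ are $k$-determined. Then
\[(1-o(1))\log_qn\le\kappa(n)\le(2+o(1))\log_qn.\]
Furthermore, $D_k(n;q)=(1-o(1))q^n$ whenever $(2+\epsilon)\log_qn\le k\le n$ and $\epsilon>0$ is fixed.
\end{cor}

Next, we record a consequence for trace reconstruction. A {\em trace} of $\vx$ is obtained by retaining each symbol independently with a known probability $\rho$. For constant $\rho$, a subpolynomial number of traces suffices for a uniformly random word~\cite{HPPZ}. Theorem~\ref{thm:main} gives a quasipolynomial bound even when the traces have constant expected length.

\begin{cor}
Fix $q$ and $Q$, and let $\rho\ge1/n$. A $Q$-unpredictable word of length $n$ can be recovered with probability $1-o(1)$ from $n^{O(\log n)}$ traces.
\end{cor}

\begin{proof}
Take $k=O(\log n)$ from Theorem~\ref{thm:main}. For a trace $\vz$ and $|\vu|=k$, the variable $\rho^{-k}\binom{\vz}{\vu}$ has mean $\binom{\vx}{\vu}$ and lies in $[0,n^{2k}]$. By Hoeffding's inequality, its average over $n^{4k+1}$ traces rounds to $\binom{\vx}{\vu}$, except with probability at most $2e^{-n/2}$. A union bound over the $q^k$ words $\vu$ completes the proof.
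\end{proof}

The factor two in Theorem~\ref{thm:main} comes from the square in Proposition~\ref{prop:split}. We expect that the counting bound gives the true constant.

\begin{conj}
For fixed $q$, we have $\kappa(n)=(1+o(1))\log_qn$.
\end{conj}

\section{Ranks of Prefix Profiles and Proof of Theorem~\ref{thm:main}}\label{sec:rank}

We show that every sufficiently long prefix of a random word has an isolated position near its end. Proposition~\ref{prop:split} then cuts off a suffix that is short enough for the worst-case bound to be useful. We use that bound in the following form.

\begin{thm}[Krasikov and Roditty~\cite{KR}]\label{thm:KR}
Every word of length at most $L$ is $w$-determined for $w=\floor{\frac{16}{7}\sqrt L}+5$.
\end{thm}

The $q$-ary statement follows from the binary one, since the relation $\sim_w$ is preserved when one symbol is mapped to $1$ and all others to $0$.

\subsection{Redundant Positions}

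Let $K\ge1$. A position $s$ of $\vx$ is {\em $K$-redundant} if
\[\vp_K(\vx_{\le s})\in\spn\{\vp_K(\vx_{\le r}):0\le r<s\}.\]
This property depends only on $\vx_{\le s}$. By Lemma~\ref{lem:basic}(ii), no position $s\le K$ is $K$-redundant. The next lemma plays the role of Odlyzko's bound~\cite{Odlyzko} on the number of sign vectors in a subspace.

\begin{lem}\label{lem:one}
Let $\vx$ be a $Q$-unpredictable word of length $n$, and let $s\ge K$ be a position. Then
\[\Pr(s\mbox{ is $K$-redundant}\mid\vx_{\le s-K})\le nQ^{-K}.\]
\end{lem}

\begin{proof}
Fix $\vv=\vx_{\le s-K}$. This fixes the subspace
\[W=\vp_K(\vv)^{-1}\spn\{\vp_K(\vx_{\le r}):0\le r<s-K\},\]
whose dimension is at most $n$. Call $\vu\in\bbracket q^K$ {\em bad} if $s$ is $K$-redundant when $\vx_{\le s}=\vv\vu$. For a bad $\vu$, multiply the corresponding linear relation on the left by $\vp_K(\vv)^{-1}$. We find that $W$ contains a vector of the form
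\[\vp_K(\vu)-\sum_{i=0}^{K-1}\alpha_i\,\vp_K(\vu_{\le i}).\]
In the basis of Lemma~\ref{lem:basic}(ii), this vector involves exactly one word of length $K$, namely $\vu$. So the vectors obtained from distinct bad words are linearly independent, and there are at most $n$ bad words. Each has conditional probability at most $Q^{-K}$.
\end{proof}

When $K$ is close to $\log_Qn$, this bound is too weak for a union bound over all positions. We therefore allow redundant positions, and only require that they form a minority in each short interval.

\begin{lem}\label{lem:many}
Let $\vx$ be a $Q$-unpredictable word of length $n$, and suppose that $\eta\triangleq nQ^{-K}\le1$. For any $L$ consecutive positions, the probability that at least $L/2$ of them are $K$-redundant is at most $2K(4\eta)^{L/(2K)}$.
\end{lem}

\begin{proof}
Partition the $L$ positions into residue classes modulo $K$. If at least $L/2$ are redundant, then some class contains at least $L/(2K)$ redundant positions. Distinct positions in a class are at distance at least $K$. Hence, by Lemma~\ref{lem:one} and successive conditioning, any $i$ given positions of a class are all redundant with probability at most $\eta^i$. There are at most $K$ classes, each with at most $2^{L/K+1}$ subsets, and the claim follows.
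\end{proof}

The next lemma combines two levels. The larger level $K$ eliminates all positions outside a short window, and a much smaller level $j$ separates the positions inside it.

\begin{lem}\label{lem:end}
Let $\vx$ be a word of length $m\ge L$, let $\vz$ be its suffix of length $L$, and let $J=\{m-L,\ldots,m-1\}$. Suppose that fewer than $L/2$ positions in $J$ are $K$-redundant in $\vx$, and that fewer than $L/2$ positions of $\vz$ are $j$-redundant in $\vz$. Then some position in $J$ is $(K+j)$-isolated in $\vx$.
\end{lem}

\begin{proof}
Consider the functions in $\F_K$ that vanish on $\vx_{\le s}$ for all $s<m-L$, and let $U\subseteq\RR^J$ be the space of their value vectors on $J$. The dimension of $U$ is the rank of $\{\vp_K(\vx_{\le s}):s\in J\}$ modulo the span of the earlier profiles. This rank is the number of positions in $J$ that are not $K$-redundant, and so $\dim U>L/2$.

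Let $N$ be the set of $s\in J$ such that $s-(m-L)$ is not $j$-redundant in $\vz$. Since $|J\setminus N|<L/2$, some nonzero vector of $U$ is supported on $N$. In other words, there is an $f\in\F_K$ that vanishes at all positions outside $N$ and is nonzero at some $t\in N$.

For $s\in N$, we have $\vp_j(\vx_{\le s})=\vp_j(\vx_{\le m-L})\,\vp_j(\vz_{\le s-m+L})$, and so these profiles are linearly independent. Hence, some $g\in\F_j$ equals one at $t$ and vanishes on $N\setminus\{t\}$. The function $fg\in\F_{K+j}$ isolates $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For an integer $h\ge1$, to be chosen later, set $b=\ceiling{\log_Q4}$ and
\begin{equation}\label{eq:parameters}
\begin{aligned}
K&=\ceiling{\log_Qn}+b+h, & L&=\ceiling{2(c+2)K^2/h}, & j&=\ceiling{\log_QL}+b+h,\\
w&=\floor{\tfrac{16}{7}\sqrt L}+5, & k_0&=2(K+j)+w+1.
\end{aligned}
\end{equation}
Call a word $\vx$ of length $n$ {\em regular} if, for every $m$ with $L\le m\le n$, one of the last $L$ positions of $\vx_{\le m}$ is $(K+j)$-isolated in $\vx_{\le m}$.

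\begin{lem}\label{lem:regular}
Suppose that $L\le n$ and $4K\le n$. A $Q$-unpredictable word of length $n$ is regular with probability at least $1-n^{-c}$.
\end{lem}

\begin{proof}
We have $j\le K$, and both $4nQ^{-K}$ and $4LQ^{-j}$ are at most $Q^{-h}$. Fix $m$. Apply Lemma~\ref{lem:many} to $\vx$ at level $K$, and to $x_{m-L+1}\cdots x_m$ at level $j$. The hypotheses of Lemma~\ref{lem:end} fail for $\vx_{\le m}$ with probability at most
\[2KQ^{-hL/(2K)}+2jQ^{-hL/(2j)}\le4KQ^{-(c+2)K}\le n^{-c-1}.\]
A union bound over $m$ gives the lemma.
\end{proof}

\begin{lem}\label{lem:peel}
A regular word is $k$-determined for every $k\ge k_0$.
\end{lem}

\begin{proof}
Let $\vx$ be regular. We show by induction on $m$ that $\vv=\vx_{\le m}$ is $k$-determined. For $m\le L$, this follows from Theorem~\ref{thm:KR}.

Suppose that $m>L$ and $\vv\sim_k\vy$. Choose a $(K+j)$-isolated position $t$ of $\vv$ with $m-L\le t<m$. Proposition~\ref{prop:split} gives $\vv_{>t}\sim_w\vy_{>t}$, and so $\vv_{>t}=\vy_{>t}$ by Theorem~\ref{thm:KR}. Since the suffixes are equal, we may cancel them at the full level $k$ to obtain $\vv_{\le t}\sim_k\vy_{\le t}$. The induction hypothesis yields $\vv_{\le t}=\vy_{\le t}$.
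\end{proof}

Finally, choose $h=\ceiling{(\log n)^{2/3}}$. Then $L=O((\log n)^{4/3})$, while $j$ and $w$ are both $O((\log n)^{2/3})$. Hence, $k_0=2\log_Qn+O((\log n)^{2/3})$, and Lemma~\ref{lem:regular} applies for large $n$. Together with Lemma~\ref{lem:peel}, this proves Theorem~\ref{thm:main}.

\section{Words with Bounded $\ell$-Gram Profiles}\label{sec:gram}

In this section, we replace randomness by a condition that is easily checked. The {\em $\ell$-gram profile vector} of~\cite{KPM} lists the number of occurrences of each $\ell$-gram in a word. We require that its entries be small.

\begin{thm}\label{thm:gram}
Let $\ell,\mu\ge1$. Let $\vx$ be a word of length $n\ge2$ in which each $\ell$-gram occurs at most $\mu$ times. Then $\vx$ is $k$-determined for $k=200\mu\ell\ceiling{\log_2n}^2$.
\end{thm}

The bound is independent of the alphabet size. The key step is to show that the space of value vectors of $\F_K$ grows geometrically in $K$ until some position is isolated. For a subspace $A\subseteq\RR^m$ and an invertible matrix $M$, define the {\em defect}
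\[\df(M)\triangleq\dim(A+MA)-\dim A=\dim A-\dim(A\cap MA).\]
We have $\df(M^{-1})=\df(M)$ and $\df(MM')\le\df(M)+\df(M')$. The following lemma is proved in the Appendix. Coordinates are indexed by $E=\{0,1,\ldots,m-1\}$.

\begin{lem}\label{lem:invariant}
Let $A\subseteq\RR^E$ be a subspace, and let $E$ be partitioned into classes of size at most $\mu$. Let $U$ be a random diagonal matrix with entries $U_s=\pm1$, such that $\Pr(U_r\ne U_s)=1/2$ whenever $r$ and $s$ lie in different classes. Suppose that $\df(U)\le\delta$ always, and that $\dim A>2\delta$. Then some coordinatewise product of at most $4\mu$ vectors of $A$ and at most $4\mu$ vectors of the form $(s-r)_{s\in E}$, $r\in E$, has exactly one nonzero coordinate.
\end{lem}

Write $\lambda=\ceiling{\log_2n}$ and $K^*=48\mu\ell(\lambda+1)$.

\begin{lem}\label{lem:growth}
Under the hypotheses of Theorem~\ref{thm:gram}, every nonempty substring $\vz$ of $\vx$ has a $K^*$-isolated position.
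\end{lem}

\begin{proof}
Suppose otherwise, and let $m=|\vz|$. Then $m-1>K^*$, since a polynomial in $\len$ of degree $m-1$ isolates a position. Define
\[A_K\triangleq\{(f(\vz_{\le s}))_{s\in E}:f\in\F_K\},\qquad d_K\triangleq\dim A_K.\]
Fix $K$ with $12\ell\le K<12\ell(\lambda+1)$. Let $e=d_{K+1}-d_K$, and take defects with respect to $A=A_K$. Polynomials in $\len$ show that $d_K\ge12\ell$.

Let $P_a$ be the coordinate projection onto $\{s:z_{s+1}=a\}$, and let $B=\sum_aP_aA\supseteq A$. We regard $A$ as a space of functions on the nodes of the walk, and $B$ as a space of functions on its arcs. Define the summation operator $S$ by $(Sg)_s=\sum_{r<s}g_r$. The flow conservation equations \eqref{eq:flow} state that $SB\subseteq A_{K+1}$. The kernel of $S$ has dimension one, while the all-ones vector lies in $A_{K+1}$ but not in the image of $S$. Therefore,
\begin{equation}\label{eq:excess}
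\dim B-\dim A\le e.
\end{equation}

Let $T$ be the cyclic shift, $(Tg)_s=g_{(s+1)\bmod m}$. For $f\in\F_K$ and a symbol $a$, the function $\vv\mapsto f(\vv a)$ lies in $\F_K$. Hence, each vector of $TA$ agrees with a vector of $B$ outside the last coordinate, and $\df(T)\le e+1$ by \eqref{eq:excess}.

Choose independent uniform signs $\epsilon_i(a)$ for $1\le i\le\ell$ and $a\in\bbracket q$, and set $M_i=\sum_a\epsilon_i(a)P_a$. Since $M_iA\subseteq B$, we have $\df(M_i)\le e$. The matrix
\[M_1TM_2T\cdots TM_\ell\,T^{-(\ell-1)}\]
is diagonal, and its entry at a position $s\le m-\ell$ is $\prod_{i=1}^\ell\epsilon_i(z_{s+i})$. Multiply its last $\ell-1$ entries by further independent uniform signs, and call the result $U$. The last step increases the defect by at most $\ell-1$, and so
\[\df(U)\le\ell e+2(\ell-1)(e+1)+\ell-1\le3\ell(e+1).\]

Place two positions $r,s\le m-\ell$ in the same class if $z_{r+1}\cdots z_{r+\ell}=z_{s+1}\cdots z_{s+\ell}$, and let the remaining positions be singleton classes. The classes have size at most $\mu$, and signs in different classes disagree with probability $1/2$. If $d_K>6\ell(e+1)$, then Lemmas~\ref{lem:invariant} and~\ref{lem:basic}(iii) give a $4\mu(K+1)$-isolated position. This is impossible, because $4\mu(K+1)\le K^*$. Hence,
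\[d_{K+1}-d_K\ge\frac{d_K}{6\ell}-1\ge\frac{d_K}{12\ell}.\]
Since $(1+1/(12\ell))^{12\ell}\ge2$, we obtain $d_{12\ell(\lambda+1)}\ge12\ell\cdot2^\lambda>m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
Let $k_i=2+i(2K^*+3)$. We show by induction on $i$ that every substring $\vz$ of $\vx$ of length at most $2^i$ is $k_i$-determined. The case $i=0$ is clear.

Let $i\ge1$, and suppose that $\vz\sim_{k_i}\vy$ with $\vz\ne\vy$. After cancelling common prefixes and suffixes, we may assume that the two words differ in their first symbols and in their last symbols. Their common length $m$ is at least two. By Lemma~\ref{lem:growth}, the word $\vz_{>1}$ has a $K^*$-isolated position $t-1$, where $1\le t\le m-1$. Write the isolating function as $\phi\circ\vp_{K^*}$ with $\phi$ linear. Then the function
\[\vv\mapsto|\vv|\cdot\phi\left(\vp_{K^*}(z_1)^{-1}\vp_{K^*}(\vv)\right)\]
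lies in $\F_{K^*+1}$ and isolates the position $t$ of $\vz$.

Proposition~\ref{prop:split} gives $\vz_{\le t}\sim_{k_{i-1}}\vy_{\le t}$ and $\vz_{>t}\sim_{k_{i-1}}\vy_{>t}$. Both pairs consist of distinct words, and in one of them the length is at most $2^{i-1}$. This contradicts the induction hypothesis. The theorem follows, since $k_\lambda\le2+192\mu\ell\lambda^2+3\lambda\le200\mu\ell\lambda^2$.
\end{proof}

\begin{exa}
A de Bruijn word of order $\ell$ has length $n=q^\ell+\ell-1$ and satisfies the hypothesis with $\mu=1$. Hence, every de Bruijn word is determined by its $k$-deck for some $k=O(\log^3n)$, although all de Bruijn words of order $\ell$ have the same $\ell$-gram profile vector.
\end{exa}

Theorem~\ref{thm:gram} also restricts the extremal words for the worst-case problem. A word of length $n$ that is not $k$-determined must contain a repeated substring of length $\floor{k/(200\ceiling{\log_2n}^2)}$.

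\section{Decoding of Decks}\label{sec:decoding}

For $k=O(\log n)$, the $k$-deck is a list of polynomially many integers. We show that the proof of Lemma~\ref{lem:peel} can be carried out efficiently from this list.

\begin{thm}\label{thm:decode}
Fix $q$, $Q$, $c\ge1$ and $\epsilon>0$, and let $k=\ceiling{(2+\epsilon)\log_Qn}$. There is a deterministic algorithm with running time polynomial in $n$ that, given the $k$-deck of a word $\vx$ of length $n$, either outputs $\vx$ or declares failure. If $\vx$ is $Q$-unpredictable and $n$ is sufficiently large, the probability of failure is at most $n^{-c}$.
\end{thm}

\begin{proof}
Use the parameters \eqref{eq:parameters} with $h=\ceiling{(\epsilon/5)\log_Qn}$. Then $L=O(\log n)$ and $k_0=2\log_Qn+4h+O(\sqrt{\log n})$. We may assume that $n$ is large enough for $k_0\le k$.

The algorithm maintains $\vp_k(\vv)$, where $\vv$ is the prefix of $\vx$ that is still unknown. Initially $\vv=\vx$, and its profile is obtained from \eqref{eq:shorter}. Let $m=|\vv|$. If $m\le L$, we find $\vv$ by exhaustive search. Otherwise, we proceed as follows.
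\begin{enumerate}
\item For $m-L\le t<m$, form the matrices
\[G=\big(\Lambda_{\vv}(f_{\vu}f_{\vu'})\big),\qquad G_t=\big(\Lambda_{\vv}(f_{\vu}f_{\vu'}(\len-t)^2)\big),\]
indexed by the words $\vu,\vu'$ of length at most $K+j$. Their entries are computed from $\vp_k(\vv)$ using \eqref{eq:product} and \eqref{eq:sum}.
\item Find $t$ and a vector $\alpha$ with $G_t\alpha=0$ and $G\alpha\ne0$. If there is no such pair, declare failure. Both matrices are positive semidefinite, so the two conditions hold exactly when $f=\sum_{\vu}\alpha_{\vu}f_{\vu}$ isolates $t$ in $\vv$.
\item Compute $\binom{\vv_{\le t}}{\vu}=\Lambda_{\vv}(f^2f_{\vu})/\Lambda_{\vv}(f^2)$ for $|\vu|\le w$, and then $\vp_w(\vv_{>t})=\vp_w(\vv_{\le t})^{-1}\vp_w(\vv)$.
\item Find $\vv_{>t}$ among the at most $q^L$ candidates. It is unique by Theorem~\ref{thm:KR}. Repeat with $\vp_k(\vv_{\le t})=\vp_k(\vv)\,\vp_k(\vv_{>t})^{-1}$.
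\end{enumerate}
Every suffix found is correct, and the algorithm does not fail on a regular word. The probability bound therefore follows from Lemma~\ref{lem:regular}.

There are at most $n$ rounds. Each coefficient in \eqref{eq:product} is obtained by inspecting at most $4^k$ pairs of index sets. The quantities $4^k$, $q^k$ and $q^L$ are polynomial in $n$, and the matrix entries are integers with $O(k\log n)$ bits. Hence, exact linear algebra gives a polynomial running time.
\end{proof}

\appendix[Proof of Lemma~\ref{lem:invariant}]

We use two theorems of Edmonds~\cite{Edmonds1,Edmonds2}. Let $(v_s)_{s\in E}$ be a finite family of vectors with rank function $\rk$, and let $M\ge1$ be an integer.
\begin{enumerate}[(E1)]
\item The set $E$ contains $M$ disjoint bases if and only if $|E\setminus Y|\ge M(\rk E-\rk Y)$ for all $Y\subseteq E$.
\item The set $E$ is a union of $M$ independent sets if and only if $|Y|\le M\rk Y$ for all $Y\subseteq E$.
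\end{enumerate}
Let $M=4\mu$ and $d=\dim A$. Let $v_s\in\RR^d$, $s\in E$, be the rows of a matrix whose columns form a basis of $A$.

{\bf Step 1. There are no $M$ disjoint bases.} Suppose that $B_1,\ldots,B_M$ are disjoint bases. We rescale the coordinates in the manner of Barthe~\cite{Barthe} and Forster~\cite{Forster}. Let $\beta_s=1/M$ for $s\in\bigcup_iB_i$, and $\beta_s=0$ otherwise. For $\xi\in\RR^E$, define
\[F(\xi)=\ln\det\Big(\sum_se^{\xi_s}v_sv_s^T\Big)-\sum_s\beta_s\xi_s.\]
By the Cauchy--Binet formula, for each $i$ the first term is at least $\sum_{s\in B_i}\xi_s$ plus a constant. Averaging over $i$ shows that $F$ is bounded below. Hence, $F(\xi)+\frac1M\sqrt{1+\|\xi\|^2}$ attains its minimum, and $\|\nabla F\|\le1/M$ at a minimizer $\xi$.

Let $A'$ be obtained from $A$ by multiplying coordinate $s$ by $e^{\xi_s/2}$, and let $\Pi$ be the orthogonal projection onto $A'$. Differentiation gives $\partial F/\partial\xi_s=\Pi_{ss}-\beta_s$, and so $\Pi_{ss}\le2/M=1/(2\mu)$. We have $\sum_{r,s}\Pi_{rs}^2=\tr\Pi=d$ and $\Pi_{rs}^2\le\Pi_{rr}\Pi_{ss}$. Therefore, the pairs $(r,s)$ within a class contribute at most $d/2$ to this sum, and the pairs from different classes contribute at least $d/2$. In the Frobenius norm,
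\[\mathbb E\,\|\Pi-U\Pi U\|^2=\sum_{r,s}\Pi_{rs}^2\,\mathbb E(1-U_rU_s)^2\ge2\cdot\frac d2=d.\]

On the other hand, $U$ commutes with the rescaling, so $\dim(A'\cap UA')\ge d-\delta$. Since $U\Pi U$ is the orthogonal projection onto $UA'$, we have $\tr(\Pi\,U\Pi U)\ge d-\delta$. Hence,
\[\|\Pi-U\Pi U\|^2=2d-2\tr(\Pi\,U\Pi U)\le2\delta.\]
This contradicts the assumption $d>2\delta$.

{\bf Step 2. The support of some nonzero subspace is a union of $M$ independent sets.} For a subspace $W$, let $\supp W$ be the union of the supports of its vectors. By Step~1 and (E1), some $Y$ satisfies $|E\setminus Y|<M(d-\rk Y)$. The vectors of $A$ that vanish on $Y$ thus form a subspace $W$ with
\begin{equation}\label{eq:dense}
|\supp W|<M\dim W.
\end{equation}
Among all subspaces of $A$ that satisfy \eqref{eq:dense}, choose $W$ of least dimension, and note that $W\ne0$. Let $E'=\supp W$, let $(v'_s)_{s\in E'}$ be the nonzero rows of a basis matrix of $W$, and let $\rk'$ be their rank function.

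For a nonempty set $Y\subseteq E'$, the vectors of $W$ that vanish on $Y$ form a proper subspace of dimension $\dim W-\rk'Y$. By minimality, $|E'|-|Y|\ge M(\dim W-\rk'Y)$. Together with \eqref{eq:dense}, this gives $|Y|<M\rk'Y$. By (E2), we may write $E'=I_1\cup\cdots\cup I_M$, where each $I_i$ is independent with respect to $\rk'$.

{\bf Step 3. Isolating a coordinate.} Fix $t\in E'$. For each $i$, we construct a vector $g_i$ that is supported on $E'$, vanishes on $I_i\setminus\{t\}$, and is nonzero at $t$.

If $I_i\cup\{t\}$ is independent, such a vector exists in $W$. Otherwise, $t\notin I_i$ and $v'_t=\sum_{r\in I_i}\alpha_rv'_r$, with $\alpha_r\ne0$ for some $r$. Choose a vector of $W$ that equals one at this $r$ and vanishes on $I_i\setminus\{r\}$. Its value at $t$ is $\alpha_r$, and we let $g_i$ be its product with $(s-r)_{s\in E}$.

The product $g_1g_2\cdots g_M$ is nonzero only at $t$, and it has the required form. \qed

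\end{document}
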